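\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{A genus-one FJRW invariant via three disjoint divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Li, Shen and Zhou that the
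genus-one three-point FJRW invariant of the LG pair
$(x_1^3+x_2^3+x_3^3,\mu_3)$ is $1/108$. The invariant is the cube of a
three-spin Witten class $c$. We show that the classes $c+\psi_i/3$,
$i=1,2,3$, are represented by pairwise disjoint divisors. The invariant
is then seen to be one ninth of
$\int_{\Mbar_{1,3}}\psi_1\psi_2\psi_3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{Landau--Ginzburg (LG) pair} $(W,G)$ consists of a
quasi-homogeneous polynomial $W$ with an isolated singularity and a
suitable finite group $G$ of its diagonal symmetries. Its \emph{FJRW
invariants} \cite{FJR} are integrals against a virtual class on a moduli
space of spin curves. When all insertions are narrow, this class has an
algebraic construction by cosection localization \cite{CLL}.

In positive genus the spin bundles may have sections, so the virtual
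class is usually not the Euler class of an obstruction bundle. General
tools for this situation include MSP fields \cite{CLLL}, wall-crossing
\cite{GR,Zho}, and logarithmic gauged linear sigma models \cite{CJR}.
Here we treat a basic example by the elementary geometry of line bundles
on genus-one curves.

\medskip
\paragraph*{\bf Main result}
Let $W_3=x_1^3+x_2^3+x_3^3$, and let $J$ be scalar multiplication by
$e^{2\pi\sqrt{-1}/3}$ on $\C^3$. Write $\Mbar_{1,(2^3)}(W_3,\mu_3)$ for
the stack of genus-one $\langle J\rangle$-spin curves with three markings
of monodromy $J^2$. A superscript $p$ indicates the corresponding stack of
spin curves with fields. As in \cite{LLSZ}, the invariant is defined as
the degree of the cosection localized virtual class:
\[
\Theta_{1,3}
=\langle\one_{J^2},\one_{J^2},\one_{J^2}\rangle_{1,3}^{(W_3,\langle J\rangle)}
:=\deg\big[\Mbar_{1,(2^3)}(W_3,\mu_3)^p\big]^{\vir}.
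\]

\begin{theorem}[Li--Li--Shen--Zhou {\cite[Theorem 1.1]{LLSZ}}]
\label{main}
We have $\Theta_{1,3}=\dfrac1{108}$.
\end{theorem}

This number is the initial value needed for the all-genus LG/CY
correspondence for the Fermat cubic in \cite{LSZ}.

There are two proofs in \cite{LLSZ}. The first starts from the identity
$\Theta_{1,3}=\int c^3$ of \cite{LSZ}, where $c$ is a three-spin Witten
class. It expands $c$ by an explicit cosection calculation and Chiodo's
formula \cite{Chi}, and then evaluates the triple products of boundary
divisors on the spin moduli. The second sums eight graphs in MSP
localization. The authors also point out that the wall-crossing method
of \cite{GR} applies.

We start from the same identity $\Theta_{1,3}=\int c^3$. On a smooth
curve the spin bundle is $\cO(-q)$ for a point $q$, and $q$ can coincide
with at most one of the markings $p_i$. We extend the conditions $q=p_i$
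to divisors $Z_i$ on the compact spin moduli and prove
\begin{equation}\label{key}
c=[Z_i]-\frac{\psi_i}{3}\quad(i=1,2,3),
\qquad Z_i\cap Z_j=\emptyset\quad(i\neq j).
\end{equation}
Multiplying the three expressions for $c$ leads to
$\Theta_{1,3}=\frac19\int_{\Mbar_{1,3}}\psi_1\psi_2\psi_3$. The proof
uses no Grothendieck--Riemann--Roch formula, torus localization,
wall-crossing, or table of boundary intersections. Nor does it require
a cosection calculation along the locus where the spin bundle has
sections. The virtual class enters only through three standard axioms.

The reduction to $c^3$ is due to \cite{LSZ}, and we include its short
derivation. The observation that rational tails are what obstructs
concavity in genus one is used in both \cite{GR} and \cite{LSZ}. The
connecting homomorphism that defines $Z_i$ appears, for another purpose,
in \cite{Pol}. The auxiliary divisors $H_i$ below are genus-one double
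ramification divisors. Their classes are well known (see \cite{Hain}),
and Witten's class was integrated over such divisors in \cite{SZ}. The
new ingredient, to our knowledge, is \eqref{key}.

\medskip
\paragraph*{\bf Plan of the paper}
Section \ref{sec:setup} recalls the axioms and proves two lemmas about
$\Mbar_{1,3}$. Section \ref{sec:proof} establishes \eqref{key} and
deduces Theorem \ref{main}.

\section{Three-spin curves of genus one}\label{sec:setup}

All stacks are over $\C$, and Chow groups have rational coefficients.
The letters $i,j,k$ always denote distinct elements of $\{1,2,3\}$.

\subsection{The three-spin moduli and Witten's class}

Let $\cW=\Mbar_{1,(2^3)}(x^3,\mu_3)$. It parametrizes stable three-pointed
twisted curves $\cC$ of genus one, with a representable line bundle $\cL$
of age $2/3$ at each marking and an isomorphism
$\cL^3\cong\omega_{\cC}^{\log}$.

The following facts are standard \cite{AJ,FJR}. The stack $\cW$ is a
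smooth proper Deligne--Mumford stack of dimension three, \'etale over the
stack of twisted curves. Its boundary is a normal crossings divisor with
one local branch for each node. The forgetful map
\[
\st:\cW\longrightarrow\Mbar_{1,3}
\]
is proper, flat and quasi-finite. A smooth curve has nine spin structures,
each with automorphism group $\mu_3$, so $\deg\st=3$. We write $\psi_i$
both for the cotangent class on $\Mbar_{1,3}$ and for its pull-back to
$\cW$.

We forget the orbifold structure at the markings, keep it at the nodes,
and push $\cL$ forward. This does not change cohomology. It gives a curve
$C$ with ordinary marked points $p_i$ and a line bundle $L$ such that
\begin{equation}\label{root}
L^3\cong\omega_C(-p_1-p_2-p_3),\qquad \chi(L)=-1.
\end{equation}
The sheaf $\omega_C$ is pulled back from the coarse curve $|C|$. We also
write $L$ for the universal bundle, and $\pi$ for the projection of the
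universal curve to $\cW$. Witten's class is
\[
c:=\big[\Mbar_{1,(2^3)}(x^3,\mu_3)^p\big]^{\vir}\in A^1(\cW).
\]

We use three general properties of the virtual classes of narrow sectors
\cite[\S\S3--4]{CLL}. For the first two in the $r$-spin case, see also
\cite{JKV,PV,Pol}.
\begin{itemize}
\item[(A1)] \emph{Concavity.} On an open substack where $H^0(C,L)=0$ at
every point, Witten's class is the top Chern class of $R^1\pi_*L$.
\item[(A2)] \emph{Composition.} Let $\cD$ be a boundary divisor
corresponding to a separating node with nontrivial monodromy. Cutting at
the node maps $\cD$ to a product of two spin moduli stacks. The
restriction of Witten's class to $\cD$ is the pull-back of the product of
their Witten classes. (We need this only up to a constant factor.)
\item[(A3)] \emph{Products} \cite[Theorem 4.11]{CLL}. Let $(W',G')$ and
$(W'',G'')$ be LG pairs in disjoint variables. The virtual class for
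$(W'+W'',G'\times G'')$ is the pull-back of the exterior product of their
virtual classes, under the natural map to the product of their spin
moduli stacks.
\end{itemize}

\subsection{Reduction of the Fermat cubic to one variable}

A spin curve for $(W_3,\mu_3)$ has the form $(\cC,\cL,\cL,\cL)$. Thus
$\Mbar_{1,(2^3)}(W_3,\mu_3)=\cW$.

\begin{proposition}[\cite{LSZ}]\label{cube}
We have $\Theta_{1,3}=\int_{\cW}c^3$.
\end{proposition}

\begin{proof}
Let $\cW'$ be the spin moduli for $(W_3,\mu_3^3)$ with the same genus and
monodromies. It parametrizes curves with three independent cube roots of
$\omega^{\log}$. By (A3), its virtual class is $f^*(c\times c\times c)$,
where $f:\cW'\to\cW^3$ is the natural map.

The map $\iota:\cW\to\cW'$, $(\cC,\cL)\mapsto(\cC,\cL,\cL,\cL)$, is
\'etale, since both stacks are \'etale over the stack of twisted curves.
By their definitions, the stack of fields, the obstruction theory and the
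cosection for $(W_3,\mu_3)$ are the pull-backs under $\iota$ of those for
$(W_3,\mu_3^3)$. The virtual class for $(W_3,\mu_3)$ is therefore
$\iota^*f^*(c\times c\times c)$. This equals $c^3$ because $f\circ\iota$
is the diagonal.
\end{proof}

\subsection{Divisors on $\Mbar_{1,3}$}

The separating boundary divisors are $\delta_{12},\delta_{13},\delta_{23}$
and $\delta_{123}$, where the subscript lists the markings on the
genus-zero side. We write $\alpha\equiv\beta$ if $\alpha-\beta$ is a
linear combination of their classes. Recall that
\[
\delta_{123}\cong\Mbar_{1,1}\times\Mbar_{0,4}.
\]

\begin{lemma}\label{psi}
If $\alpha\equiv\beta$, then $\alpha\,\psi_j\psi_k=\beta\,\psi_j\psi_k$.
\end{lemma}

\begin{proof}
On each of $\delta_{12},\delta_{13},\delta_{23}$, at least one of
$p_j,p_k$ lies on a rational component with three special points, so its
cotangent class vanishes. On $\delta_{123}$, both $\psi_j$ and $\psi_k$
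are pulled back from the curve $\Mbar_{0,4}$.
\end{proof}

Let $\cM^\circ\subset\Mbar_{1,3}$ be the open substack of irreducible
curves. Its complement is the union of the four separating divisors and a
locus of codimension two. Let $H_i$ be the closure in $\Mbar_{1,3}$, with
its reduced structure, of the locus in $\cM^\circ$ where
$2p_i\sim p_j+p_k$.

\begin{lemma}\label{H}
\begin{enumerate}
\item $H_i$ is a divisor, and $[H_i]\equiv2\psi_i$.
\item The images in $\Mbar_{0,4}$ of the three sets
$(H_i\cup\delta_{jk})\cap\delta_{123}$ are finite and pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a curve in $\cM^\circ$, a nonzero cotangent vector $\eta$ at $p_i$
determines a Weierstrass equation $y^2=x^3+ax+b$, with $p_i$ at infinity
and $(dx/y)|_{p_i}=\eta$. Replacing $\eta$ by $\lambda\eta$ replaces $x$
by $\lambda^{-2}x$. Hence $(x(p_j)-x(p_k))\,\eta^2$ is a section over
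$\cM^\circ$ of the square of the cotangent line at $p_i$. It vanishes
exactly when $2p_i\sim p_j+p_k$. In that case $p_j$ and $p_k$ are distinct
points of one fiber of the degree-two map $x$, so $dx\neq0$ at $p_j$.
Moving $p_j$ shows that the zero is simple. This proves (1).

(2) Consider the transposition $(jk)$ acting on the coarse space of
$\Mbar_{1,3}$. It fixes each point of $H_i\cap\cM^\circ$, by the involution
$y\mapsto-y$. It fixes each point of $\delta_{jk}$, by an involution of the
tail. Its fixed locus is closed, so it fixes $H_i\cup\delta_{jk}$
pointwise. The image in question therefore consists of fixed points of
$(jk)$ on $\Mbar_{0,4}\cong\mathbb P^1$. In a cross-ratio coordinate $u$,
the three transpositions send $u$ to $1-u$, $1/u$ and $u/(u-1)$. Their
fixed sets are $\{\frac12,\infty\}$, $\{1,-1\}$ and $\{0,2\}$.
\end{proof}

\section{The invariant via three disjoint divisors}\label{sec:proof}

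\subsection{A vanishing lemma}

Put $\cU=\cW\setminus\st^{-1}(\delta_{123})$.

\begin{lemma}\label{vanishing}
At every point of $\cU$ we have $H^0(C,L)=0$ and $H^1(C,L(p_i+p_j))=0$.
\end{lemma}

\begin{proof}
Let $E\subset|C|$ be the minimal subcurve of arithmetic genus one. It is
a smooth curve or a cycle of one or more rational curves, so
$\omega_E\cong\cO_E$. By Riemann--Roch and duality, $H^0(\cO_E(p))$
consists of the constants for any smooth point $p$. Hence
\begin{equation}\label{pq}
H^0(E,\cO_E(p-p'))=0\quad\text{for distinct smooth points $p,p'$ of $E$.}
\end{equation}
Since we are outside $\delta_{123}$, either $|C|=E$, or $|C|=E\cup R$ for a
smooth rational tail $R$ that carries two markings and meets $E$ at a node
$n$. In the second case \eqref{root} gives $\deg L|_R=-1$. This is an
integer, so the monodromy at $n$ is trivial and $n$ is an ordinary node of
$C$.

Let $s\in H^0(C,L)$. Then $s^3$ is a section of $\omega_{|C|}$ that
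vanishes at all the markings. But $H^0(\omega_{|C|})=H^0(\omega_E)$, and
some marking lies on $E$. So $s=0$.

For the second claim we may take $(i,j)=(1,2)$. By Serre duality we must
show that every $t\in H^0(C,\omega_C\otimes L^{-1}(-p_1-p_2))$ is zero. By
\eqref{root}, $t^3$ is a section of
\[
N=\omega_{|C|}^2(p_3-2p_1-2p_2).
\]
If $|C|=E$, then $N\subset\cO_E(p_3-p_1)$, and $t=0$ by \eqref{pq}.
Otherwise $\deg N|_R<0$, so $t|_R=0$. In particular $t(n)=0$, and $t^3|_E$
is a section of $N|_E(-3n)$. Since $\omega_{|C|}|_E\cong\cO_E(n)$, this
bundle is
\[
\cO_E(-2p_1-n),\qquad\cO_E(-2p_2-n),\qquad\text{or}\qquad\cO_E(p_3-n),
\]
according to which marking lies on $E$. None of these has a nonzero
section.
\end{proof}

\subsection{The divisors $Z_i$}

By Lemma \ref{vanishing} and \eqref{root}, $\cE=R^1\pi_*L|_{\cU}$ is a line
bundle whose formation commutes with base change. By (A1),
$c|_{\cU}=c_1(\cE)$. The sequence $0\to L\to L(p_i)\to L(p_i)|_{p_i}\to0$
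gives a map of line bundles on $\cU$,
\[
e_i:L(p_i)|_{p_i}\longrightarrow\cE,
\]
which vanishes at a point exactly when $H^0(C,L(p_i))\neq0$. Note that
\begin{equation}\label{twist}
L(p_i)^3\cong\omega_C(2p_i-p_j-p_k).
\end{equation}
If $C$ is irreducible and $e_i$ vanishes, this bundle of degree zero on
$|C|$ has a nonzero section, so $2p_i\sim p_j+p_k$. Thus the zeros of
$e_i$ over $\cM^\circ$ lie over $H_i$. In particular, $e_i$ does not vanish
identically on any component of $\cU$.

Let $Z_i\subset\cW$ be the closure of the zero divisor of $e_i$, taken with
multiplicities. Restricting \eqref{twist} to $p_i$ gives
$3c_1(L(p_i)|_{p_i})=\psi_i-2\psi_i=-\psi_i$. Therefore
\begin{equation}\label{onU}
[Z_i]=c+\frac{\psi_i}{3}\quad\text{on }\cU.
\end{equation}

\begin{proposition}\label{Z}
\begin{enumerate}
\item $\st(Z_i)\subset H_i\cup\delta_{jk}$.
\item $Z_1,Z_2,Z_3$ are pairwise disjoint.
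\item $\st_*[Z_i]\equiv\frac23\psi_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point of $\cU$, the cokernel of $(e_i,e_j)$ is $H^1(C,L(p_i+p_j))$.
So Lemma \ref{vanishing} gives
\begin{equation}\label{disjointU}
Z_i\cap Z_j\cap\cU=\emptyset.
\end{equation}

(1) Each component of $Z_i$ maps onto an irreducible divisor other than
$\delta_{123}$. If this divisor meets $\cM^\circ$, we have seen that it
lies in $H_i$. It remains to exclude $\delta_{ij}$ and, symmetrically,
$\delta_{ik}$. When $p_i$ and $p_j$ lie on a rational tail, we have
$L(p_i)\cong L(p_j)$. A zero of $e_i$ at such a point would also be a zero
of $e_j$, contrary to \eqref{disjointU}.

(2) On $\cU$ this is \eqref{disjointU}. Over $\delta_{123}$ it follows from
(1) and Lemma \ref{H}(2).

(3) On a smooth curve $L\cong\cO(-q)$, where $3q\sim p_1+p_2+p_3$. The
Serre dual of $e_i$ is the evaluation at $p_i$ of $H^0(\omega_C(q))$. The
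generator of this space, as a section of $\omega_C(q)$, has a single simple
zero at $q$. So $e_i$ vanishes exactly when $p_i=q$. It vanishes there to
first order, as one sees by fixing $C,q,p_j$ and moving $p_i$, with $p_k$
determined by the linear equivalence.

Thus, over a smooth curve in $H_i$, the divisor $Z_i$ is reduced and
contains just one spin structure, $L=\cO(-p_i)$, with automorphism group
$\mu_3$. Smooth curves are dense in $H_i$, since $2p_i\not\sim p_j+p_k$ on
a general irreducible nodal curve. By (1) and Lemma \ref{H}(1),
\[
\st_*[Z_i]\equiv\tfrac13[H_i]\equiv\tfrac23\psi_i.\qedhere
\]
\end{proof}

\subsection{A formula for the three-spin class}

We now use test curves to show that \eqref{onU} needs no boundary
correction.

\begin{proposition}\label{formula}
For $i=1,2,3$ we have $c=[Z_i]-\psi_i/3$ in $A^1(\cW)$.
\end{proposition}

\begin{proof}
By \eqref{onU} and excision,
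\begin{equation}\label{correction}
c+\frac{\psi_i}{3}-[Z_i]=\sum_{\cD}a_{\cD}[\cD],\qquad a_{\cD}\in\mathbb Q,
\end{equation}
where $\cD$ runs over the irreducible components of
$\st^{-1}(\delta_{123})$. A stable curve has at most one node of type
$\delta_{123}$, so these components are pairwise disjoint. Each maps onto
$\delta_{123}$.

Fix $\cD$ and a general point $u\in\Mbar_{0,4}$. Choose an irreducible
complete curve $T\subset\cD$ that maps onto $\Mbar_{1,1}\times\{u\}$. Each
term on the left of \eqref{correction} has degree zero on $T$:
\begin{itemize}
\item $T$ misses $Z_i$, by Proposition \ref{Z}(1) and Lemma \ref{H}(2).
\item $\psi_i|_{\cD}$ is pulled back from $\Mbar_{0,4}$.
\item On the genus-zero side $L$ has degree $-4/3$, so the node has
nontrivial monodromy and (A2) applies. The two factors are
$\Mbar_{1,(1)}(x^3,\mu_3)$ and $\Mbar_{0,(2^4)}(x^3,\mu_3)$. On the first,
the spin bundle is a cube root of $\omega$ and has Euler characteristic
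zero, so Witten's class has codimension zero. Hence $c|_{\cD}$ is a
constant times a divisor class pulled back from the second factor. That
factor is quasi-finite over $\Mbar_{0,4}$, so $T$ maps to a point of it.
\end{itemize}
It follows that $a_{\cD}\,(\cD\cdot T)=0$.

The normal bundle of $\delta_{123}$ has degree
$-\int_{\Mbar_{1,1}}\psi_1<0$ on $\Mbar_{1,1}\times\{u\}$. Near $\cD$, the
divisor $\st^*\delta_{123}$ is a positive multiple of $\cD$. So
$\cD\cdot T<0$, and $a_{\cD}=0$.
\end{proof}

\subsection{A proof of Theorem \ref{main}}

Multiply the three expressions for $c$ in Proposition \ref{formula}. Every
term containing two of the $Z_i$ vanishes by Proposition \ref{Z}(2), so
\[
c^3=\frac19\Big([Z_1]\psi_2\psi_3+[Z_2]\psi_1\psi_3+[Z_3]\psi_1\psi_2\Big)
-\frac1{27}\psi_1\psi_2\psi_3.
\]
By the projection formula, Proposition \ref{Z}(3) and Lemma \ref{psi},
\[
\st_*\big([Z_i]\psi_j\psi_k\big)=\frac23\,\psi_1\psi_2\psi_3.
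\]
The dilaton equation gives
$\int_{\Mbar_{1,3}}\psi_1\psi_2\psi_3=2\int_{\Mbar_{1,1}}\psi_1=\frac1{12}$.
Using Proposition \ref{cube} and $\deg\st=3$, we conclude that
\[
\Theta_{1,3}
=\Big(\frac19\cdot3\cdot\frac23-\frac3{27}\Big)
\int_{\Mbar_{1,3}}\psi_1\psi_2\psi_3
=\frac19\cdot\frac1{12}=\frac1{108}.
\]
This proves Theorem \ref{main}.\qed

\end{document}
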